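\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\mce{{\mathcal E}}
\def\mcm{{\mathcal M}}
\def\mco{{\mathcal O}}
\def\mcr{{\mathcal R}}
\def\im{\operatorname{Im}}
\def\re{\operatorname{Re}}
\def\res{\operatorname{Res}}
\def\la{\lambda}
\def\La{\Lambda}
\def\p{\partial}
\def\tilde{\widetilde}

\begin{document}
\title[Black hole parameters from one quasinormal mode]{Local and global recovery of black hole parameters from one quasinormal mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the recovery of a de Sitter--Schwarzschild black hole from one unlabeled quasinormal mode. Every non-zero mode determines the mass locally, and every mode off the imaginary axis determines locally both the mass and the cosmological constant. The stability is always of H\"older type, and it is Lipschitz outside a countable set of shapes. Global uniqueness of the mass is false, but we prove it for weakly damped modes outside a countable set.
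\end{abstract}

\maketitle

\section{Introduction}

A perturbed black hole settles down through damped oscillations, whose complex frequencies are the quasinormal modes (QNMs). Reading the parameters of the black hole from these frequencies is an old proposal, see \cite{Det, Ech} and the survey \cite[Section 9]{BCS}. An observation yields very few frequencies, and it need not reveal their angular momentum or overtone number. Uhlmann and Wang \cite{UW} proved that, apart from two families of possible exceptions, one such frequency determines the mass of a non-rotating black hole locally. In this paper we remove the exceptions, recover the cosmological constant from the same datum, and examine how far the recovery is global.

We work with the de Sitter--Schwarzschild metric on $\R_t\times X$,
\[
g=\alpha^2dt^2-\alpha^{-2}dr^2-r^2g_{\mathbb S^2},\qquad \alpha^2=1-\frac{2m}{r}-\frac{\La r^2}{3},\qquad X=(r_b,r_c)\times\mathbb S^2.
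\]
The mass $m>0$ and the cosmological constant $\La>0$ satisfy $9m^2\La<1$, and $r_b<r_c$ are the positive zeros of $\alpha^2$. Scalar waves $e^{-i\la t}u$ correspond to solutions of $(\Delta_X-\la^2)u=0$, where
\[
\Delta_X=\alpha^2r^{-2}D_r(r^2\alpha^2)D_r+\alpha^2r^{-2}\Delta_{\mathbb S^2}
\]
is self-adjoint and non-negative for the measure $\alpha^{-2}r^2dr\,d\mathrm{vol}_{\mathbb S^2}$. By \cite[Proposition 2.1]{SaZw}, the resolvent $(\Delta_X-\la^2)^{-1}:C_0^\infty(X)\to C^\infty(X)$ continues meromorphically from $\im\la>0$ to $\C$. Its poles are the QNMs, or resonances, and they form a set $\mcr(m,\La)$. When $\La$ is fixed we write $\mcr(m)$ and put $\mco=(0,1/(3\sqrt\La))$.

In \cite{UW}, a resonance is called trivial if it lies in $\mcr(m)$ for every $m\in\mco$. An example is $0$, and the authors ask whether there are others. Their theorem is the estimate \eqref{eq-st1} below, for resonances which are neither trivial nor purely imaginary. Our main result is

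\begin{theorem}\label{thm-main}
Let $\la\in\mcr(m,\La)$, $\la\neq0$. There are $\delta,C>0$ and $N\in\N$ with the following properties.
\begin{enumerate}
\item If $|\tilde m-m|<\delta$ and $\tilde\la\in\mcr(\tilde m,\La)$, then
\begin{equation}\label{eq-st1}
|\tilde m-m|\le C|\tilde\la-\la|^{1/N}.
\end{equation}
In particular, $0$ is the only trivial resonance.
\item Suppose $\la\notin i\R$. If $|\tilde m-m|+|\tilde\La-\La|<\delta$ and $\tilde\la\in\mcr(\tilde m,\tilde\La)$, then
\begin{equation}\label{eq-st2}
|\tilde m-m|+|\tilde\La-\La|\le C|\tilde\la-\la|^{1/N}.
\end{equation}
\end{enumerate}
Moreover, if $m^2\La$ lies outside a fixed countable set, one can take $N=1$ for every $\la$.
\end{theorem}

For the global problem we fix $\La$ and consider $\mcm(\la)=\{m\in\mco:\la\in\mcr(m)\}$, the set of all masses compatible with $\la$.

\begin{theorem}\label{thm-global}
There is a countable set $\mce\subset\C\setminus\{0\}$ such that the following hold for $\la\notin\mce\cup i\R$.
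\begin{enumerate}
\item $\mcm(\la)$ is finite.
\item For every $C>0$ there is $K>0$ such that $\mcm(\la)$ has at most one element whenever $\im\la>-C$ and $|\re\la|>K$.
\item For every $m_0\in\mco$ there is $\theta>0$ such that $\mcm(\la)$ has at most one element $m\ge m_0$ whenever $\im\la>-\theta|\re\la|$.
\end{enumerate}
For all but countably many $m$, no resonance in $\mcr(m)$ belongs to $\mce$.
\end{theorem}

One would like every non-zero QNM to determine the mass globally and with Lipschitz stability. This is false. The next result shows that the countable sets and the conditions $\la\notin i\R$ above cannot be dropped.

\begin{theorem}\label{thm-sharp}
Fix $\La>0$.
\begin{enumerate}
\item For every $m\in\mco$ and $\la\in\mcr(m)\setminus i\R$ there are $m_j\to m$, $\tilde m_j\to1/(3\sqrt\La)$ and $\la_j\to\la$ with $\la_j\in\mcr(m_j)\cap\mcr(\tilde m_j)$.
\item There is an open interval of $i(-\infty,0)$ on which $\mcm(\la)$ is infinite.
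\item There are $m\in\mco$ and $\la\in\mcr(m)\cap i(-\infty,0)$ for which \eqref{eq-st1} fails with $N=1$, and \eqref{eq-st2} fails for every $N$.
\end{enumerate}
\end{theorem}

We do not know whether ``finite'' in Theorem \ref{thm-global}(1) can be replaced by ``at most one element'' for all non-imaginary $\la$ outside a countable set. Unlike the method of \cite{UW}, ours uses spherical symmetry, and we do not treat rotation.

Much is known about QNMs of large angular momentum. S\'a Barreto and Zworski \cite{SaZw} showed that they approach a lattice; in particular the region in Theorem \ref{thm-global}(2) contains infinitely many points of $\mcr(m)$ once $C$ is large. Hitrik and Zworski \cite{HiZw} extended the description to a sector. Li \cite{Li} recovered the parameters of slowly rotating Kerr--de Sitter black holes, locally and with Lipschitz stability, from equatorial modes of fixed overtone number and large known angular momentum. For small masses, the resonances were described by Hintz and Xie \cite{HiXi} and by Hintz \cite{Hi}. We use the non-rotating case of \cite[Theorem 1.1]{Hi}, only in Theorem \ref{thm-global}(1) and (2), in the following form: for fixed $\La$ and all $C,\delta>0$ there is $m_0>0$ such that
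\begin{equation}\label{eq-hintz}
\mcr(m)\cap\{\im\la>-C,\ |\re\la|\ge\delta\}=\emptyset\quad\text{for }0<m<m_0.
\end{equation}

Our proofs use the monodromy of the radial equation along a circle that surrounds both horizons. Resonances solve an equation $T=2\cosh(\sigma\tau)$, where $T$ is the trace of this monodromy, $\sigma=3m\la$, and $\tau$ is explicit. As $9m^2\La\to1$, the trace stays analytic while $\tau\to\infty$, and analytic continuation carries information from this limit to all masses. Monodromy conditions for QNMs come from the physics literature, see Motl and Neitzke \cite{MoNe}, Castro et al.\ \cite{CLMR}, and Novaes et al.\ \cite{NMLC}. Expansions at the extremal limit appear in \cite{CaLe, NMLC, FKMY}. Lemma \ref{lem-bessel} is a rigorous version, at the extremal mass, of a computation in \cite{MoNe, CNS}. The idea of deducing stability from analyticity in $m$ is that of \cite{UW}.

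We start in Section \ref{sec-ex} with a solvable example. Section \ref{sec-mon} introduces the monodromy. Sections \ref{sec-ext} and \ref{sec-large} treat the extremal limit and large angular momenta. The three theorems are proved in Sections \ref{sec-pf1}--\ref{sec-pf3}.

\section{An example: the P\"oschl--Teller barrier}\label{sec-ex}

The following barrier models nearly extremal black holes, see \cite{CaLe}:
\[
-\p_x^2u+\frac{\kappa^2L}{\cosh^2\kappa x}\,u=\la^2u,\qquad L=\ell(\ell+1),\quad \ell\ge1.
\]
The unknown parameter is $\kappa>0$. In the variable $z=\kappa\tanh\kappa x$ the equation has singular points $\pm\kappa$ and $\infty$. An outgoing solution is multiplied by $e^{\pi\la/\kappa}$ around each of $\pm\kappa$. At infinity the solutions behave like $z^{-1/2\pm ik}$, with $k=\sqrt{L-1/4}$. Comparing the two descriptions of the monodromy along a large circle gives
\[
\cosh(2\pi\la/\kappa)=-\cosh2\pi k,
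\]
whose solutions in the lower half plane are $\la=\kappa(\pm k-i(n+\frac12))$, $n\ge0$.

So one resonance determines $\kappa$ locally. However, it moves along a ray as $\kappa$ varies, so its argument says nothing about $\kappa$. Different rays can also coincide: $k-i(n+\frac12)$ equals $(\sqrt7-i)/2$ for $(\ell,n)=(1,0)$ and $17(\sqrt7-i)/2$ for $(\ell,n)=(22,8)$. Hence $\kappa$ and $\kappa/17$ always share a resonance. For the black hole we shall see that the rays bend, and that tangent rays bend by different amounts.

\section{The monodromy and analyticity}\label{sec-mon}

We use the scale invariant quantities
\begin{equation}\label{eq-scale}
a=\sqrt{(1-9m^2\La)/3},\qquad\sigma=3m\la,\qquad z=\frac{3m}{r}-1.
\end{equation}
Thus $0<a<a_*:=1/\sqrt3$, and $a\to0$ is the extremal limit. Put
\[
q=1+\tfrac23z,\quad v=z^2q,\quad V=a^2-v,\quad b=\frac23\Big(1+z-\frac{1-3a^2}{(1+z)^2}\Big).
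\]
Then $V=9m^2\alpha^2/r^2$ and $b=r\p_r\alpha^2$. Define $x\in\R$ by $dx=dr/(3m\alpha^2)=-dz/V$. Let $Y$ be a spherical harmonic of degree $\ell$ and $L=\ell(\ell+1)$. The equation $(\Delta_X-\la^2)(r^{-1}uY)=0$ becomes
\begin{equation}\label{eq-x}
-\p_x^2u+V(L+b)u=\sigma^2u,
\end{equation}
or, with primes denoting $z$ derivatives,
\begin{equation}\label{eq-z}
Pu:=(Vu')'+(\sigma^2/V-L-b)u=0.
\end{equation}

We now allow complex $a$ with $|a|<a_*$. Choose $\rho<1$ with
\begin{equation}\label{eq-rho}
|a|^2<\rho^2(1-\tfrac23\rho).
\end{equation}
By Rouch\'e's theorem, $z\sqrt q=a$ has exactly one root $\zeta(a)$ in the unit disc. It lies in $|z|<\rho$, is holomorphic in $a$, and $\zeta(a)=a-a^2/3+O(a^3)$. The zeros of $V$ in the unit disc are $z_b=\zeta(a)$ and $z_c=\zeta(-a)$. For $a>0$ they are the two horizons, at $x=-\infty$ and $x=+\infty$ respectively. Let $\kappa_b=v'(z_b)/2$ and $\kappa_c=-v'(z_c)/2$. Differentiating $v(\zeta(a))=a^2$ gives $1/\kappa_b=\zeta'(a)/a$ and $1/\kappa_c=\zeta'(-a)/a$. We set $\tau(a)=\pi/\kappa_b+\pi/\kappa_c$. Then $a\tau(a)$ is even and holomorphic in $|a|<a_*$, and
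\begin{equation}\label{eq-tau}
a\tau(a)\to2\pi,\qquad 1/\kappa_c-1/\kappa_b\to4/3\qquad\text{as }a\to0.
\end{equation}

Let $T_\ell(\sigma,a)$ be the trace of the monodromy of \eqref{eq-z} along $|z|=\rho$. Monodromy matrices have determinant one, because $V$ times the Wronskian is constant. The function $T_\ell$ does not depend on $\rho$ and is holomorphic on $\C\times\{|a|<a_*\}$, \emph{including} $a=0$. It is even in each variable and real for real arguments. For $\hbar>0$, the vector $U=(u,\hbar\p_xu)$ solves
\begin{equation}\label{eq-sys}
\hbar U'=-\frac1V\begin{pmatrix}0&1\\ \hbar^2(V(L+b)-\sigma^2)&0\end{pmatrix}U.
\end{equation}
Taking $\hbar=(1+L+|\sigma|^2)^{-1/2}$, we get from Gronwall's inequality
\begin{equation}\label{eq-gron}
|T_\ell(\sigma,a)|\le e^{C(1+\sqrt L+|\sigma|)}\qquad\text{for }|a|\le a_0<a_*,
\end{equation}
with $C$ depending only on $a_0$. Our basic object is
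\[
D_\ell(\sigma,a)=T_\ell(\sigma,a)-2\cosh(\sigma\tau(a)).
\]

\begin{prop}\label{prop-D}
Let $(\la,m,\La)$ and $(\sigma,a)$ be related by \eqref{eq-scale}.
\begin{enumerate}
\item If $\la\in\mcr(m,\La)$, then $D_\ell(\sigma,a)=0$ for some $\ell$.
\item If $D_\ell(\sigma,a)=0$, $\im\sigma<0$ and $\sigma\notin i\kappa_b\Z\cup i\kappa_c\Z$, then $\la\in\mcr(m,\La)$.
\item If $\sigma\in\R$, then $D_\ell(\sigma,a)\le-4\pi^2\sigma^2/(\kappa_b\kappa_c)$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $M_b,M_c$ be the counterclockwise monodromies around $z_b,z_c$, acting on solutions defined on $(z_c,z_b)$. Then $T_\ell=\operatorname{tr}M_bM_c$. The exponents at $z_j$, $j=b,c$, are $\pm i\sigma/(2\kappa_j)$. For $\sigma\notin i\kappa_b\Z\cup i\kappa_c\Z$, the Frobenius solutions with exponent $-i\sigma/(2\kappa_j)$ give solutions $u_\pm(\sigma)\sim e^{\pm i\sigma x}$, $x\to\pm\infty$. They are holomorphic in $\sigma$, also throughout $\im\sigma>0$, and
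\[
M_bu_-=e^{\pi\sigma/\kappa_b}u_-,\qquad M_cu_+=e^{\pi\sigma/\kappa_c}u_+.
\]

(1) Functions of the form $\chi(r)Y$ span a dense subspace of $C_0^\infty(X)$. So at a pole the resolvent, applied to one of them, is singular. Write the result as $r^{-1}u(\sigma)Y$. For $\im\sigma>0$, $u(\sigma)$ is square integrable in $x$, hence a multiple of $u_\pm$ near $x=\pm\infty$. Thus, at a fixed point close to $z_j$, its Cauchy data are annihilated by $M_j-e^{\pi\sigma/\kappa_j}$. This matrix is entire in $\sigma$. The relation therefore survives meromorphic continuation and holds for the leading Laurent coefficient $u_0$ at the pole. Now $u_0\ne0$ solves \eqref{eq-z} and $M_bM_cu_0=e^{\sigma\tau}u_0$. Hence $T_\ell=2\cosh\sigma\tau$.

(2), (3) Write $u_+(\sigma)=p(\sigma)u_-(-\sigma)+p_1(\sigma)u_-(\sigma)$ and $\Pi=p(\sigma)p(-\sigma)$. Taking Wronskians gives $\Pi=1+p_1(\sigma)p_1(-\sigma)$. In the basis $u_-(\sigma),u_-(-\sigma)$, the matrix $M_b$ is diagonal with entries $e^{\pm\pi\sigma/\kappa_b}$. The diagonal entries of $M_c$ are $(1-\Pi)e^{\pm\pi\sigma/\kappa_c}+\Pi e^{\mp\pi\sigma/\kappa_c}$. Therefore
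\[
D_\ell=-4\sinh(\pi\sigma/\kappa_b)\sinh(\pi\sigma/\kappa_c)\,p(\sigma)p(-\sigma).
\]
For real $\sigma\ne0$ we have $\Pi=1+|p_1|^2\ge1$, which gives (3). Since $\Delta_X\ge0$, $p$ has no zeros in the upper half plane. So in (2) we have $p(\sigma)=0$. This is a pole of the Green function of \eqref{eq-x}, which equals $iu_+(x)u_-(x')/(2\sigma p(\sigma))$ for $x>x'$.
\end{proof}

Thus the resonances off $i\R$ are exactly the zeros of the $D_\ell$ with $\im\sigma<0$ and $\re\sigma\ne0$. They are symmetric under $\la\mapsto-\bar\la$. At such a resonance $u_+$ is a multiple of $u_-$, so $e^{-i\la t}r^{-1}u_+Y$ extends smoothly across both future horizons. This is the definition of a QNM used in \cite{Hi}.

\section{The extremal limit}\label{sec-ext}

For $\sigma=a=0$, the point $z=0$ is a regular singular point of \eqref{eq-z} with exponents $-\frac12\pm ik$, where $k=\sqrt{L-1/4}$. Hence $T_\ell(0,0)=-2\cosh2\pi k$. It is natural to use $\xi=\sigma\tau(a)$ as the unknown.

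\begin{lemma}\label{lem-xi}
Fix $\ell$. Let $D_\ell(\sigma_j,a_j)=0$, with $\sigma_j\ne0$ and complex $a_j\to0$. If $\xi_j=\sigma_j\tau(a_j)\to\xi$, then $\cosh\xi=-\cosh2\pi k$ and $\xi\neq0$. In particular $\xi\in i\R$ if $\ell=0$.
\end{lemma}

\begin{proof}
The equation follows from $\sigma_j\to0$, and it excludes $\xi=0$ if $\ell\ge1$. For $\ell=0$ and $\sigma=0$, \eqref{eq-z} has the single-valued solution $1/(1+z)$. So $T_0=2+O(\sigma^2)$. If $\xi_j\to0$, then $2\cosh\xi_j-2\sim\sigma_j^2\tau(a_j)^2$, which contradicts $\tau(a_j)\to\infty$.
\end{proof}

Let $\ell\ge1$, $n\ge0$, $\nu=n+\frac12$ and $\mu=k-i\nu$. The solutions of $\cosh\xi=-\cosh2\pi k$ are the numbers $\pm2\pi\mu$, $\pm2\pi\bar\mu$, and they are simple. By the implicit function theorem, near $(\xi,a)=(2\pi\mu,0)$ the equation $T_\ell(\xi/\tau,a)=2\cosh\xi$ has a unique solution $\xi_{\ell,n}(a)$, holomorphic and even. We put
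\[
\sigma_{\ell,n}(a)=\xi_{\ell,n}(a)/\tau(a)=\mu a+O(a^3).
\]

\begin{prop}\label{prop-bend}
As $a\downarrow0$,
\[
\arg\sigma_{\ell,n}(a)=\arg\mu-\frac{\nu}{2k}\Gamma_{\ell,n}|\sigma_{\ell,n}(a)|^2+O(a^4)
\]
with $\Gamma_{\ell,n}>0$. The pair $(\nu/k,\Gamma_{\ell,n})$ determines $(\ell,n)$.
\end{prop}

\begin{proof}
Near $\sigma=a=0$ write $T_\ell=-2\cosh2\pi\hat k$, where
\[
\hat k=k+\frac{Aa^2+B\sigma^2}{2k}+O(|a|^4+|\sigma|^4).
\]
We compute $A$ and $B$. On $|z|=\rho$ there are solutions $f_\pm$ of \eqref{eq-z}, holomorphic in $(\sigma^2,a^2)$, such that $z^{1/2\mp i\hat k}f_\pm$ is single-valued. From now on all functions are evaluated at $\sigma=a=0$. There we may take $f_\pm=z^{-1/2\pm ik}(1+O(z))$, so that $v(f_-f_+'-f_-'f_+)=2ik$.

Let a dot denote the derivative in $\sigma^2$ or in $a^2$. Multiply $P\dot f_++\dot Pf_+=0$ by $f_-$ and integrate by parts around the circle. Only the part $i\dot{\hat k}f_+\log z$ of $\dot f_+$ leaves a boundary term, and we obtain
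\[
2k\dot{\hat k}=-\res_{z=0}(f_-\dot Pf_+).
\]
Here $\dot P=-1/v$ for $\sigma^2$, and $\dot P=\p_z^2-2(1+z)^{-2}$ for $a^2$. Let
\[
W=f_+f_-=z^{-1}(1+W_1z+W_2z^2+\cdots).
\]
Using $vf_+''=-v'f_+'-(L+b)f_+$, $f_-f_+'=W'/2+ik/v$ and $b=2z-2z^2+\cdots$, we find
\begin{align*}
B&=\res\frac Wv=W_2-\frac23W_1+\frac49,\\
A&=2+\res\Big(\frac{v'W'}{2v}+\frac{(L+b)W}{v}\Big)=LB+W_2+2W_1-\frac{10}9.
\end{align*}
As a product of two solutions, $W$ satisfies $(v(vW')')'+4HW'+2H'W=0$, where
\[
H=v(L+b)=Lz^2+(\tfrac23L+2)z^3-\tfrac23z^4+\cdots.
\]
The coefficients of $z$ and $z^2$ in this equation give
\[
4LW_1+\tfrac43(L+2)=0,\qquad(8L+6)W_2+(4L+12)W_1-4=0.
\]
Hence $W_1=-\frac{L+2}{3L}$, $W_2=\frac{2(L^2+8L+6)}{3L(4L+3)}$, and
\[
A=\frac{2L(5L+4)}{3(4L+3)},\quad B=\frac56+\frac{119L+96}{18L(4L+3)},\quad Bk^2-A=\frac{101L^2+55L-24}{18L(4L+3)}.
\]

Now $\xi_{\ell,n}/(2\pi)=\hat k-i\nu=\mu+a^2(A+B\mu^2)/(2k)+O(a^4)$. Taking arguments gives the expansion, with
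\[
\Gamma_{\ell,n}=\frac{B|\mu|^2-A}{|\mu|^4}=\frac1{(1+\eta^2)^2}\Big(\eta^2\frac B{k^2}+\frac{Bk^2-A}{k^4}\Big),\qquad\eta=\frac\nu k.
\]
For $L\ge2$, the function $B/k^2$ is positive and strictly decreasing. So is
\[
\frac{Bk^2-A}{k^4}=\frac{101L^2+55L-24}{L^3}\cdot\Big(\frac L{L-1/4}\Big)^2\cdot\frac1{18(4L+3)},
\]
because each factor is. Thus $\Gamma_{\ell,n}>0$, and $\eta$ and $\Gamma_{\ell,n}$ determine $L$ and then $\nu$.
\end{proof}

We next show that resonances off $i\R$ never move along a ray, whatever the mass. This includes branches which cannot be followed to $a=0$ through non-imaginary resonances.

\begin{prop}\label{prop-ray}
Let $J\subset(0,a_*)$ be an open interval and let $\sigma:J\to\C\setminus i\R$ be real analytic with $D_\ell(\sigma(a),a)=0$. Then $\arg\sigma$ is not constant.
\end{prop}

\begin{proof}
Suppose it is. By Proposition \ref{prop-D}(3), $\sigma$ is not real. So $\bar\sigma=c\sigma$ with a constant $c\notin\R$, $|c|=1$. Let $\Omega=\{0<|a|<a_*\}$. The analytic set
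\[
\{(\sigma,a)\in\C\times\Omega:D_\ell(\sigma,a)=D_\ell(c\sigma,a)=0\}
\]
contains the graph of the holomorphic extension of $\sigma(a)$. Let $Z$ be the irreducible component containing this graph. It is a closed complex curve on which $a$ is not constant, and $\Sigma=\{a:(0,a)\in Z\}$ is discrete in $\Omega$.

We show by a classical argument that $Z$ has points over a dense set of $a$. On $\Omega\setminus\Sigma$ define
\[
\psi(a)=\sup\{-\log|\sigma|:(\sigma,a)\in Z\},\qquad\sup\emptyset=-\infty.
\]
This is upper semicontinuous because $Z$ is closed. If $\psi(a)>-\infty$, the supremum is attained at a point of $Z$. A local branch through that point has the form $t\mapsto(s(t),a+t^d)$, with $s$ holomorphic. Averaging $\psi(a+t^d)\ge-\log|s(t)|$ over small circles gives the sub-mean value inequality at $a$. So $\psi$ is subharmonic on a connected set and is not identically $-\infty$. Hence it is finite almost everywhere.

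We can therefore choose $(\sigma_j,a_j)\in Z$ with $\sigma_j\neq0$ and $a_j\to0$. Let $\xi_j=\sigma_j\tau(a_j)$. By \eqref{eq-gron}, both $|\re\xi_j|$ and $|\re c\xi_j|$ are at most $C(1+|\sigma_j|)$. Since $c\notin\R$, we get $|\xi_j|\le C'(1+|\xi_j|/|\tau(a_j)|)$. So $\xi_j$ is bounded, and we may assume $\xi_j\to\xi$. Lemma \ref{lem-xi} applies to both $\xi$ and $c\xi$.

If $\ell=0$, both are non-zero and imaginary, contradicting $c\notin\R$. If $\ell\ge1$, they have the same modulus, so $c\xi=\pm\bar\xi$. Let $\xi(a)$ be the holomorphic solution of $T_\ell(\xi/\tau,a)=2\cosh\xi$ with $\xi(0)=\xi$. By local uniqueness and symmetry, $\xi_j=\xi(a_j)$ and $c\xi_j=\pm\overline{\xi(\bar a_j)}$ for large $j$. The identity theorem gives $c\xi(a)=\pm\overline{\xi(a)}$ for small real $a$, so $\arg\xi(a)$ is constant. But up to sign and conjugation $\xi(a)$ is some $\xi_{\ell,n}(a)$. This contradicts Proposition \ref{prop-bend}.
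\end{proof}

\section{Large angular momentum}\label{sec-large}

Let $h=L^{-1/2}$ and $E=h^2\sigma^2$. Fix $a_0<a_*$ and $\rho$ satisfying \eqref{eq-rho} for $a_0$. On the circle $z=\rho e^{i\varphi}$ put $q_1=q-(a^2-E)z^{-2}$ and $q_2=q-a^2z^{-2}$. For $0\le E\le a^2\le a_0^2$, the numbers $q,q_1,q_2$ have positive real parts. For $(E,a)$ near this set define
\[
I(E,a)=\int_0^{2\pi}\frac{\sqrt{q_1}}{q_2}\,d\varphi=\frac1i\oint\frac{\sqrt{v-a^2+E}}{v-a^2}\,dz.
\]
We have $I(0,0)=2\pi$. For $a>0$, the residues at $z_b$, $z_c$ and $0$ give
\begin{equation}\label{eq-I}
I(a^2,a)=a\tau,\qquad\p_EI(a^2,a)=\frac\tau{2a}-\frac\pi{a^2}.
\end{equation}
For $0<E<a^2$, we shrink the circle onto the poles and the cut $\{V\ge E\}\subset(z_c,z_b)$. This gives
\begin{equation}\label{eq-tunnel}
I(E,a)=\sqrt E\,\tau+2\int_{\{V\ge E\}}\frac{\sqrt{V-E}}V\,dz>\sqrt E\,\tau,
\end{equation}
which remains true for $E=0$ by continuity.

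\begin{lemma}\label{lem-wkb}
On a complex neighborhood of $\{(E,a):0\le a\le a_0,\ 0\le E\le a^2\}$,
\[
T_\ell(\sigma,a)=-\exp\big(I(E,a)/h+O(h)\big)\qquad\text{as }\ell\to\infty,
\]
with a uniform error term which is holomorphic in $(E,a)$. In particular, only finitely many $D_\ell$ have a zero in a given compact subset of $\C\times(0,a_*)$.
\end{lemma}

\begin{proof}
We first check that $\re(\sqrt{q_1}/q_2)>0$ on the circle when $0\le E\le a^2$. For $E=0$ this is clear, since $q_1=q_2$. For $E=a^2$ we have $q_1=q$, and
\[
|q|^{1/2}\re(q_2/\sqrt q)\ge|q|^{1/2}\re\sqrt q-a^2\rho^{-2}\ge\re q-a^2\rho^{-2}>0.
\]
For intermediate $E$, $q_1$ lies on the segment from $q_2$ to $q$. So $\frac12\arg q_1-\arg q_2$ lies between its values in the two extreme cases, and the inequality follows. By compactness it holds uniformly on a complex neighborhood.

Now apply the Liouville transformation, see \cite[Chapter 6]{Ol}. Let $Q=V-E=-z^2q_1$ and $d\varsigma=\sqrt Q\,dx=\sqrt{q_1}\,q_2^{-1}d\varphi$. Then $y=Q^{1/4}u$ solves $\p_\varsigma^2y=(h^{-2}+\psi)y$, with $\psi$ bounded and independent of $h$. The functions $y_\pm=y\pm h\p_\varsigma y$ satisfy
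\[
\p_\varsigma y_\pm=\pm h^{-1}y_\pm\pm\tfrac12h\psi(y_++y_-).
\]
Since $\re\varsigma$ increases along the circle, Gronwall's inequality shows that the transfer matrix for one turn is $e^{I/h}(\operatorname{diag}(1,e^{-2I/h})+O(h))$. After one turn, $Q^{1/2}$ is unchanged and $Q^{1/4}$ changes sign. This proves the formula.

For $(\sigma,a)$ in a compact set, $E\to0$ as $\ell\to\infty$. Hence $|T_\ell|\to\infty$ uniformly, while $\cosh\sigma\tau$ is bounded.
\end{proof}

The next lemma locates the zeros which are close to the real axis or close to extremality.

\begin{lemma}\label{lem-loc}
Let $D_{\ell_j}(\sigma_j,a_j)=0$ with $a_j>0$ and $\re\sigma_j>0>\im\sigma_j$. Suppose that $a_j\to a_\infty<a_*$ and $-\im\sigma_j/\re\sigma_j\to\eta<\infty$, where $a_\infty\eta=0$. Then, along a subsequence, one of the following holds:
\begin{enumerate}
\item $a_\infty=0$ and $\sigma_j=\sigma_{\ell,n}(a_j)$ for a fixed pair $(\ell,n)$;
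\item $\ell_j\to\infty$ and $h_j\sigma_j/a_j\to1-i\eta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We pass to subsequences freely.

\emph{The case $a_\infty=0$.} By \eqref{eq-gron}, $\tau\re\sigma_j\le C(1+\sqrt{L_j}+|\sigma_j|)$. Since $\tau(a_j)\to\infty$, it follows that $|\xi_j|\le C'(1+\sqrt{L_j})$. If $\ell_j$ is constant, then $\xi_j$ converges and Lemma \ref{lem-xi} gives (1). If $\ell_j\to\infty$, then $E_j=O(a_j^2)$, and Lemma \ref{lem-wkb} gives $h_j\log|T_{\ell_j}|\to2\pi$. So $h_j\tau\re\sigma_j\to2\pi$, which is (2) by \eqref{eq-tau}.

\emph{The case $a_\infty>0$, $\eta=0$.} Suppose first that $\ell_j=\ell$ is constant and $\sigma_j$ converges. The limit is real, hence $0$ by Proposition \ref{prop-D}(3). Write $D_\ell=F(\sigma^2,a)$. Then $F(0,a_\infty)=0$, and the same inequality shows that $F(\cdot,a_\infty)$ has non-zero derivative at $0$. So for real $a$ near $a_\infty$, $F(\cdot,a)$ has only one zero near $0$, and that zero is real. This is impossible, since $\sigma_j^2\notin\R$.

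Therefore $\hbar_j=(L_j+|\sigma_j|^2)^{-1/2}\to0$. Let $\hbar_j\sqrt{L_j}\to\beta$ and $\hbar_j\sigma_j\to S\ge0$, so that $\beta^2+S^2=1$. Below, $\tau$ and $V$ are taken at $a_\infty$. The equation $D_{\ell_j}=0$ implies
\begin{equation}\label{eq-growth}
\limsup\hbar_j\log|T_{\ell_j}(\sigma_j,a_j)|\le S\tau,\quad\text{with equality if }S>0.
\end{equation}
We must show $S=\beta a_\infty$. If $S<\beta a_\infty$, then Lemma \ref{lem-wkb} and \eqref{eq-tunnel} show that the left side of \eqref{eq-growth} is $\beta I(S^2/\beta^2,a_\infty)>S\tau$, a contradiction.

Suppose $S>\beta a_\infty$. Then $\varpi=\sqrt{S^2-\beta^2V}\,dz/V$ is meromorphic near $[z_c,z_b]$, has no zeros there, and is real on the segment. For a fixed piecewise smooth loop $\gamma$ around the segment and close to it, we have
\begin{equation}\label{eq-upper}
\limsup\hbar_j\log|T_{\ell_j}(\sigma_j,a_j)|\le\int_\gamma|\im\varpi|.
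\end{equation}
Indeed, along $\gamma$ the coefficient matrices in \eqref{eq-sys} converge uniformly to a matrix with eigenvalues $\pm i\varpi(\dot\gamma)$. At each point of $\gamma$ there is an inner product for which the numerical range of this matrix is as close as we like to the convex hull of its eigenvalues. The resulting growth bound holds on a short arc for all large $j$. Finitely many arcs cover $\gamma$, and the changes of norm cost only a constant factor. This proves \eqref{eq-upper}.

To choose $\gamma$, take small circles around $z_b$ and $z_c$. On each of them $\im\varpi$ has a fixed sign. By the residue theorem, the two circles together contribute $S\tau$ to $\int|\im\varpi|$. For small $\delta>0$, the level curves $\im\int_0^z\varpi=\pm\delta$ join the circles on either side of the segment. Let $\gamma$ consist of these two curves and the long arcs of the circles. The curves contribute nothing, and each omitted arc contributed $2\delta$. So $\int_\gamma|\im\varpi|=S\tau-4\delta$, which contradicts \eqref{eq-growth}.
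\end{proof}

Let $J_{\ell,n}\subset[0,a_*)$ be the largest interval containing $0$ to which $\sigma_{\ell,n}$ extends real analytically with $\p_a|\sigma_{\ell,n}|>0$. We call $(\sigma,a)$ \emph{regular} if $\sigma=\sigma_{\ell,n}(a)$ with $a\in J_{\ell,n}$, for some $(\ell,n)$.

\begin{prop}\label{prop-reg}
\begin{enumerate}
\item For each $a_0<a_*$ there is $\theta>0$, and for each $\theta>0$ there is $a_0>0$, such that every zero of every $D_\ell$ with $0<a\le a_0$ and $0<-\im\sigma<\theta\re\sigma$ is regular.
\item For each $\eta>0$ there are $\ell_j\to\infty$ and $n_j$ such that the intervals $J_{\ell_j,n_j}$ contain a fixed interval $[0,\delta]$, and $\sigma_{\ell_j,n_j}(th_j)\to t(1-i\eta)$ uniformly for bounded $t\ge0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\sigma=a\omega/h$ and set $G(\omega,a)=a\tau(a)\omega-I(a^2\omega^2,a)$. By \eqref{eq-tau} and \eqref{eq-I},
\[
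G(\omega,0)=2\pi(\omega-1),\qquad G(1,a)=0,\qquad\p_\omega G(1,a)=2\pi.
\]
Fix $\eta\ge0$ and $a_\infty\in[0,a_*)$ with $a_\infty\eta=0$, and let $\omega_*=1-i\eta$. On $\{\omega_*\}\times[0,a_\infty]$ we have $G=-2\pi i\eta$, $\p_\omega G=2\pi$ and $\re(a\tau\omega)>0$. Choose $\delta>0$ and a connected complex neighborhood $\mathcal U$ of $[0,a_\infty]$ such that, for $|\omega-\omega_*|\le\delta$ and $a\in\mathcal U$, Lemma \ref{lem-wkb} applies and
\[
|\p_\omega G-2\pi|<1,\qquad|G(\omega_*,a)+2\pi i\eta|<\delta,\qquad\re(a\tau\omega)\ge c>0.
\]
Taking logarithms, we see that on this set and for large $\ell$ the equation $D_\ell=0$ is equivalent to
\begin{equation}\label{eq-bs}
G(\omega,a)+e_\ell(\omega,a)=-2\pi i\nu h\quad\text{for some }\nu\in\tfrac12+\Z,
\end{equation}
where $e_\ell=O(h^2)$ is holomorphic.

Suppose $\ell_j\to\infty$ and $\nu_jh_j\to\eta$. By Rouch\'e's theorem, for large $j$ equation \eqref{eq-bs} with $\nu=\nu_j$ has a unique solution $\omega_j(a)$ in the disc, holomorphic in $a\in\mathcal U$. These solutions converge uniformly to the solution of $G=-2\pi i\eta$, which equals $\omega_*$ on $[0,a_\infty]$. By Cauchy's estimates, $|a\p_a\omega_j|<|\omega_j|$ on a fixed interval $[0,a_\infty+\delta']$ for large $j$. So $\p_a|a\omega_j|>0$ there. The number $2\pi\omega_j(0)/h_j$ solves $\cosh\xi=-\cosh2\pi k$ and has positive real part. Hence $a\omega_j(a)/h_j$ is a branch $\sigma_{\ell_j,n_j}(a)$ or its conjugate. By Proposition \ref{prop-D}(3) it is not real for $a>0$. So it is $\sigma_{\ell_j,n_j}(a)$ as soon as it has one value in the lower half plane.

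Taking $a_\infty=0$ and $\eta>0$ proves (2). If (1) fails, there is a sequence of non-regular zeros satisfying the hypotheses of Lemma \ref{lem-loc}. In the first alternative of that lemma they are regular for large $j$. In the second they solve \eqref{eq-bs} with $\nu_jh_j\to\eta$, so they lie on the branches just constructed and are again regular. This is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm-main}}\label{sec-pf1}

Since $\mcr(cm,c^{-2}\La)=c^{-1}\mcr(m,\La)$, we may assume from now on that $\La=1$. Then $\sigma=\la\sqrt{1-3a^2}$, and $m\mapsto a$ is an analytic diffeomorphism. For $\la\ne0$ and every $\ell$,
\begin{equation}\label{eq-nontriv}
a\mapsto D_\ell(\la\sqrt{1-3a^2},a)\quad\text{does not vanish identically on }(0,a_*).
\end{equation}
Indeed, as $a\downarrow0$ the term $T_\ell$ converges. The term $\cosh(\la\sqrt{1-3a^2}\,\tau(a))$ has no finite limit, because $\tau(a)\to\infty$. By Lemma \ref{lem-wkb} and Proposition \ref{prop-D}(1), it follows that $\mcm(\la)$ has no accumulation point in $\mco$.

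Let $(\sigma,a)$ be a zero of some $D_\ell$, with $\sigma\ne0$ and $0<a<a_*$. Only finitely many $D_\ell$ have zeros near this point, and none of them vanishes identically in $\sigma$, by Proposition \ref{prop-D}(3). By the Weierstrass preparation theorem and Puiseux's theorem, the nearby zeros $(\tilde\sigma,\tilde a)$ with $\tilde a$ real form finitely many arcs
\begin{equation}\label{eq-arcs}
\tilde\sigma=\sigma_i(t),\qquad\tilde a=a\pm t^d,\qquad0\le t<t_0.
\end{equation}
Here $\sigma_i$ is holomorphic near $0$, $\sigma_i(0)=\sigma$, and distinct arcs meet only at $t=0$. It suffices to prove the estimates for $\tilde\la$ near $\la$. Then, for small $\delta$, the point $(\tilde\sigma,\tilde a)$ lies on one of these arcs.

If $\tilde\La=1$, then $\tilde\la=\tilde\sigma/\sqrt{1-3\tilde a^2}$ is an analytic function of $t$ on each arc. It is not constant, by \eqref{eq-nontriv}. So $|\tilde\la-\la|\ge ct^N$ for some $N$, while $|\tilde m-m|\le Ct$. This proves \eqref{eq-st1}.

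Now let $\la\notin i\R$ and let $\tilde\La$ be arbitrary. Then $\arg\tilde\la=\arg\sigma_i(t)$ is real analytic in $t$, and it is not constant by Proposition \ref{prop-ray}. Hence, for some $N$,
\[
|\tilde\sigma-\sigma|+|\tilde a-a|\le Ct\le C'|\arg\tilde\la-\arg\la|^{1/N}\le C''|\tilde\la-\la|^{1/N}.
\]
Since $3\tilde m=\tilde\sigma/\tilde\la$ and $9\tilde m^2\tilde\La=1-3\tilde a^2$, we obtain \eqref{eq-st2}.

Finally, consider a point of \eqref{eq-arcs} with $t>0$ small. Near it the zero set is a single analytic graph over $\tilde a$. The non-constant analytic functions used above have non-zero derivative at such a point. So the two arguments give $N=1$ there. Thus the zeros with $\sigma\neq0$ where the first argument does not give $N=1$ are isolated, and so are the zeros with $\sigma\notin i\R$ where the second does not. They form a countable set, whose values of $a$ give the exceptional values of $m^2\La$. \qed

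\section{Proof of Theorem \ref{thm-global}}\label{sec-pf2}

Put $\la_{\ell,n}(a)=\sigma_{\ell,n}(a)/\sqrt{1-3a^2}$ for $a\in J_{\ell,n}$. Its modulus is real analytic with positive derivative, including at $a=0$. So $\la_{\ell,n}$ is injective, and its image is a polar graph
\[
\{\varrho e^{i\Theta_{\ell,n}(\varrho)}:0\le\varrho<\varrho_{\ell,n}\},\qquad\Theta_{\ell,n}(\varrho)=\arg\mu-\frac\nu{2k}\Gamma_{\ell,n}\varrho^2+O(\varrho^4),
\]
with $\Theta_{\ell,n}$ real analytic. By Proposition \ref{prop-bend}, different pairs $(\ell,n)$ give different functions $e^{i\Theta_{\ell,n}}$ near $0$. Hence two different graphs meet in at most countably many points.

Let $\mce$ consist of all non-zero intersection points and their images under $\la\mapsto-\bar\la$. By symmetry we may assume $\re\la>0>\im\la$. If $\la\notin\mce$, then $\la$ lies on at most one graph. So there is at most one $a$ for which $(\la\sqrt{1-3a^2},a)$ is regular.

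A lower bound $m\ge m_0$ is an upper bound $a\le a_0<a_*$. Thus (3) follows from Propositions \ref{prop-D}(1) and \ref{prop-reg}(1).

For (2), take $m_0$ from \eqref{eq-hintz} with $\delta=1$, take $\theta$ from (3), and let $K=\max(1,C/\theta)$.

For (1), apply Proposition \ref{prop-reg}(1) with $\theta>|\im\la|/\re\la$. It shows that $\mcm(\la)$ has at most one element near the right endpoint of $\mco$. By \eqref{eq-hintz} it has none near $0$. As $\mcm(\la)$ has no accumulation point in $\mco$, it is finite.

The last assertion holds because $\bigcup_{\la\in\mce}\mcm(\la)$ is countable. \qed

\section{Proof of Theorem \ref{thm-sharp}}\label{sec-pf3}

For (1), assume $\re\la>0$ and take one of the arcs \eqref{eq-arcs}. By Proposition \ref{prop-D}(2), it gives resonances $\la(t)\in\mcr(m(t))$. By Proposition \ref{prop-ray}, $\arg\la(t_1)\ne\arg\la(0)$ for all small $t_1>0$. Choose $\eta>0$ with $\arg(1-i\eta)$ strictly between these two values.

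For the branches in Proposition \ref{prop-reg}(2), $\Theta_{\ell_j,n_j}\to\arg(1-i\eta)$ uniformly on compact subsets of $(0,\infty)$. So for large $j$ the function $\arg\la(t)-\Theta_{\ell_j,n_j}(|\la(t)|)$ has a zero in $(0,t_1)$. There $\la(t)=\la_{\ell_j,n_j}(\tilde a)$ with $\tilde a=O(h_j)$. By Proposition \ref{prop-D}(2), $\la(t)$ is also a resonance for the mass corresponding to $\tilde a$. Since $t_1$ is arbitrarily small and $j$ arbitrarily large, (1) follows.

For (2) and (3), fix $\ell$ and consider $g(s)=T_\ell(-is,0)$, which is entire and real for real $s$.

\begin{lemma}\label{lem-bessel}
Let $s_j=3j/2$. Then $g(s_j+s')\to-6\cos(4\pi s'/3)$ as $j\to\infty$, locally uniformly in $s'\in\C$.
\end{lemma}

\begin{proof}
Let $a=0$ and $s=s_j+s'$. The singular points of \eqref{eq-z} are $z=0,-1,-3/2,\infty$. At $z=-1$ the exponents are $-1$ and $2$. With $y=1+z$, one checks that $P(y^{-1}+\frac32(L+3\sigma^2)y)=O(y)$. So no logarithm occurs, and the monodromy there is trivial.

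The map $w=1+3/(2z)$ sends the four points to $\infty,-1/2,0,1$. Hence $g(s)$ is the trace of the monodromy around a simple loop enclosing $w=0$ and $w=1$. We may take $x=\frac23(1-w+\log w)$. Along the closed curve $\{|we^{1-w}|=1,\ |w|\le1\}$, the variable $t=-ix$ is real and increases from $0$ to $t_0=4\pi/3$. This curve leaves $w=1$ in the direction $3\pi/4$, goes once around $0$ avoiding $-1/2$, and returns from the direction $-3\pi/4$. Equation \eqref{eq-x} reads
\[
\p_t^2u+(s^2+V(L+b))u=0.
\]
Near $w=1$ we have $V(L+b)=(1+O(|t|^{1/2}))/(4t^2)$, and the same holds in terms of $t'=t_0-t$.

Fix a large $R$. Our loop consists of the part $R/s_j\le t\le t_0-R/s_j$ of the curve, followed by the arc $t'=(R/s_j)e^{i\varphi}$, $0\le\varphi\le3\pi$. The arc passes to the right of $w=1$ and ends at the starting point, where $t'=e^{3\pi i}t$. We describe Cauchy data at the starting point by their coefficients in the basis $\cos(st-\pi/4)$, $\sin(st-\pi/4)$. At the other end of the first part we use the same basis with $t'$ in place of $t$.

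On the first part, $s_j^{-1}\int|V(L+b)|\,dt=O(1/R)$. So the transfer matrix is that of $\p_t^2u+s^2u=0$ up to $O(1/R)$, namely
\[
\begin{pmatrix}\cos\vartheta&\sin\vartheta\\ \sin\vartheta&-\cos\vartheta\end{pmatrix}+O(1/R),\qquad\vartheta=st_0-\pi/2.
\]
On the arc put $y=s_jt'$. As $j\to\infty$ the equation converges to $\p_y^2u+(1+1/(4y^2))u=0$. This has the solutions $\sqrt{\pi y/2}\,J_0(y)$ and $\sqrt{\pi y/2}\,Y_0(y)$. For real $y\to+\infty$ they agree with $\cos(y-\pi/4)$ and $\sin(y-\pi/4)$ up to $O(1/y)$, together with their derivatives. Also $J_0(e^{3\pi i}y)=J_0(y)$ and $Y_0(e^{3\pi i}y)=Y_0(y)+6iJ_0(y)$, see \cite[Chapter 7]{Ol}. So the transfer matrix on the arc tends to
\[
-i\begin{pmatrix}1&6i\\0&1\end{pmatrix}+O(1/R).
\]
The trace of the product is $6\sin\vartheta+O(1/R)=-6\cos(4\pi s'/3)+O(1/R)$. Let $j\to\infty$ and then $R\to\infty$.
\end{proof}

By the lemma and Hurwitz's theorem, there is $s_*>0$ with
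\[
g(s_*)=2,\qquad g'(s_*)\neq0,\qquad\cos(4\pi s_*/3)<0.
\]
For $\la=-is$, put $\hat s=s\sqrt{1-3a^2}$. The equation $D_\ell=0$ becomes
\begin{equation}\label{eq-imag}
T_\ell(-i\hat s,a)=2\cos(\hat s\tau(a)).
\end{equation}
Every real solution $(s,a)$ near $(s_*,0)$ with $a>0$ gives a resonance. Indeed, if $\hat s\in\kappa_b\Z\cup\kappa_c\Z$, the right side equals $2\cos(\pi\hat s(1/\kappa_c-1/\kappa_b))$. This is negative by \eqref{eq-tau}, whereas the left side is close to $2$. So Proposition \ref{prop-D}(2) applies.

On one side of $s_*$ there is an interval where $|g(s)|<2$. For such $s$ and $a\downarrow0$, the left side of \eqref{eq-imag} tends to $g(s)$. The right side takes the values $2$ and $-2$ infinitely often. So there are infinitely many solutions $a$, which proves (2).

For (3), write $\hat s\tau(a)=2\pi j+\vartheta$. By \eqref{eq-tau}, this defines $a$ as a holomorphic function of $s/(2\pi j+\vartheta)$ near $0$, vanishing at $0$ with positive derivative. Equation \eqref{eq-imag} takes the form $g_j(s,\vartheta)=2\cos\vartheta$, where $g_j(s,\vartheta)\to g(s)$ uniformly on a complex neighborhood of $(s_*,0)$. For large $j$ it has a solution $s=S_j(\vartheta)$, real for real $\vartheta$. Near $\vartheta=0$ these solutions converge with all derivatives to $g^{-1}(2\cos\vartheta)$.

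The limit has a non-degenerate critical point at $0$. So $S_j'(\vartheta_j)=0$ for some real $\vartheta_j$ near $0$. At that point $S_j(\vartheta)/(2\pi j+\vartheta)$ has non-zero derivative, and therefore so have $a$ and $m$. We obtain an analytic family of imaginary resonances $\tilde\la\in\mcr(\tilde m)$ with
\[
|\tilde\la-\la|=O(|\tilde m-m|^2).
\]
Thus \eqref{eq-st1} fails for $N=1$. Finally, $c=\tilde\la/\la$ is positive, so $\la\in\mcr(c\tilde m,c^{-2})$ by scaling. For $\tilde m\ne m$ these parameters differ from $(m,1)$, and they tend to $(m,1)$ as $\tilde m\to m$. So \eqref{eq-st2} fails for every $N$. \qed

\end{document}
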